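\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Restriction in $\R^4$ without polynomial partitioning]{On restriction to the paraboloid in $\R^4$ without polynomial partitioning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Demeter showed that any improvement on Wolff's Kakeya maximal estimate in $\R^4$ yields a restriction estimate for the paraboloid below the exponent $\frac{14}5$. We give a short proof that uses no polynomial partitioning, and no multilinear restriction or Furstenberg theorem. We place the large values of the extension operator on few Lipschitz graphs, where the $TT^*$ argument of Tomas becomes efficient. Apart from classical facts, the only result we quote is $\ell^2$ decoupling.
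\end{abstract}
\maketitle

\section{From Kakeya to restriction}

A $\delta$-tube in $\R^n$ is a cylinder whose radius is $\delta$ times its length. We write $A\lessapprox B$ if $A\le C_\epsilon P^\epsilon B$ for every $\epsilon>0$, where $P$ is the large parameter at hand, such as $\delta^{-1}$ or a radius $R$.

\begin{conjecture}[Kakeya maximal function]
If $r\ge\frac n{n-1}$, then every family $\Omega$ of congruent $\delta$-tubes with $\delta$-separated directions obeys
\begin{equation}\label{K}
\Big\|\sum_{T\in\Omega}1_T\Big\|_r\lessapprox\delta^{\frac nr-(n-1)}\Big(\sum_{T\in\Omega}|T|\Big)^{1/r}.
\end{equation}
\end{conjecture}

In $\R^4$, Wolff \cite{Wo} proved \eqref{K} for $r\ge\frac32$, and Zahl \cite{Za} was the first to go lower.

Put $\Sigma(\xi)=(\xi,|\xi|^2)$ and $e(y)=e^{2\pi iy}$. The extension of a function $f$ on $[-1,1]^{n-1}$ is
$$Ef(z)=\int f(\xi)e(z\cdot\Sigma(\xi))\,d\xi,\qquad z=(x,t)\in\R^{n-1}\times\R.$$

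\begin{conjecture}[Restriction]
The operator $E$ is bounded on $L^p$ when $p>\frac{2n}{n-1}$.
\end{conjecture}

For $n=4$, Guth \cite{G2} obtained the range $p>\frac{14}5$. Demeter \cite{D} then showed that passing Wolff's exponent is enough to pass Guth's. This note gives a simpler proof of his theorem, in the following explicit form.

\begin{theorem}\label{main}
Suppose that \eqref{K} holds in $\R^4$ for some $r<\frac32$, and let $d=\frac r{r-1}>3$. Then for every ball $B_R$ of radius $R\ge1$,
$$\|Ef\|_{L^p(B_R)}\lessapprox\|f\|_\infty,\qquad p=\frac{14}5-\frac{4(d-3)^2}{5(6d^2+19d-6)}.$$
\end{theorem}

For the value $r=\frac{85}{57}$ used in \cite{D}, the gain over $\frac{14}5$ is $\frac2{209665}$, compared with $\frac2{416515}$ there.

The proof in \cite{D} reruns the polynomial partitioning induction of \cite{G1}, feeds into it the main inductive proposition of \cite{G2}, and ends with the multiscale decomposition of Bourgain and Guth \cite{BG}. Better unconditional exponents have since been found \cite{HR,B+,M}. The last two papers follow the method of Wang and Wu \cite{WW}. They rest on refined decoupling \cite{GIOW}, the planar two-ends Furstenberg inequality and the planebrush argument \cite{KZ}. As reported in \cite[Section 1.1]{XW}, a recent manuscript of OpenAI derives the whole Restriction conjecture from a proof of local smoothing. We use none of these results. We do use ordinary $\ell^2$ decoupling \cite{BD}, which is not needed in \cite{D}.

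Here is the idea. Given three transverse pieces of the paraboloid and $N$ points, we find a large subset $V$ of the points that lies on few Lipschitz graphs adapted to one of the pieces. We estimate $\sum_{z\in V}|Ef(z)|^2$ for that piece by the $TT^*$ method. Pairs of points more than $T$ apart in time contribute $N^{1/3}T^{-1/6}$, and the other pairs contribute at most $T$. The two bounds meet at $N=T^{7/2}$, which corresponds to the exponent $\frac{14}5$. But the second bound can be improved unless $V$ nearly fills a $T^{1/2}\times T$ tube in most directions, and by \eqref{K} that takes $T^{(4+d)/2}$ points.

We keep Demeter's plan of proving a trilinear estimate (Section \ref{s4}) and then a linear one (Section \ref{s5}), with \eqref{K} used in both. Treating distant pairs as Tomas \cite{To} does, and close pairs by a Kakeya estimate, goes back to Bourgain \cite{Bo}. The closest precedent for Lemmas \ref{sieve} and \ref{disp} is in Temur's proof of the $k$-linear restriction conjecture \cite[Lemmas 2.1 and 3.2]{Te}. He proves a Fourier estimate between Lipschitz graphs and uses it to separate distant balls, within a polynomial partitioning argument. What we believe to be new is the double covering of Lemma \ref{cover}, which lets such estimates replace the partitioning altogether. Other debts are noted where they occur.

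\section{Densities in tubes}\label{s2}

From now on $n=4$ and \eqref{K} is assumed. Testing it on one tube gives $r\ge\frac43$, so $3<d\le4$. We allow $f$ to be supported in $[-2,2]^3$, and we write $f_\tau=f1_\tau$. For dyadic $\sigma\le1$, let $\D_\sigma$ be the partition of $[-2,2]^3$ into cubes of side $\sigma$.

Recall that $\|Ef(\cdot,t)\|_2=\|f\|_2$, and that translating $Ef$ does not change $|f|$. Since $Ef$ has bounded frequencies,
\begin{equation}\label{lc}
|Ef(z+w)|^2\lesssim(1+|w|)^{100}\,(|Ef|^2*W)(z),\qquad W(z)=(1+|z|)^{-100}.
\end{equation}
For $\tau=\xi_\tau+[0,\sigma]^3$ let $L_\tau(x,t)=(\sigma(x+2t\xi_\tau),\sigma^2t)$, so that $\det L_\tau=\sigma^5$. If $h$ is supported in $\tau$ and $\tilde h(\xi)=h(\xi_\tau+\sigma\xi)$, then $|Eh|=\sigma^3|E\tilde h|\circ L_\tau$.

For $X\subset\R^4$ put
$$\eta_\tau(X)=\sup_{z}|L_\tau(X)\cap(z+[0,1]^4)|\le1.$$
This is the largest density of $X$ in a translate of $L_\tau^{-1}([0,1]^4)$. The hypothesis enters only through the next lemma.

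\begin{lemma}\label{kak}
We have $\displaystyle\avg_{\tau\in\D_\sigma}\eta_\tau(X)\lessapprox(\sigma^{4+d}|X|)^{1/d}$.
\end{lemma}

\begin{proof}
For each $\tau$ there is a $\sigma$-tube $T_\tau$ of length $C\sigma^{-2}$ and direction $(-2\xi_\tau,1)$ with $\eta_\tau(X)\lesssim\sigma^5|X\cap T_\tau|$. These tubes form $O(1)$ families with $\sigma$-separated directions. By H\"older's inequality and \eqref{K}, the average is
$$\lesssim\sigma^8|X|^{1/d}\Big\|\sum_\tau1_{T_\tau}\Big\|_r\lessapprox\sigma^{5-\frac4r}|X|^{1/d}.\qedhere$$
\end{proof}

Let $s=\frac{10}3$, let $K$ be a large power of $2$, and let $\omega$ be the multiple of $(1+|z|/K^2)^{-400}$ with integral $1$. The decoupling theorem \cite{BD}, in the form of \cite[Theorem 1.1]{BD2}, states that for $f$ supported in $[0,1]^3$,
$$\|Ef\|_{L^s(\omega)}^2\le C_\epsilon K^\epsilon\sum_{\tau\in\D_{1/K}}\|Ef_\tau\|^2_{L^s(\omega)}.$$
Set $\omega_\tau=\sigma^5\omega\circ L_\tau$ and $M_\tau h=(|Eh|^s*\omega_\tau)^{1/s}$. Rescaling and translating, we get the pointwise bound
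\begin{equation}\label{dec}
(M_\tau f_\tau)^2\le C_\epsilon K^\epsilon\sum_{\tau'}(M_\tau f_{\tau'})^2,
\end{equation}
where $\tau'$ runs over the $K^3$ \emph{children} of $\tau$, its subcubes of side $\sigma/K$.

We will iterate \eqref{dec} while keeping track of a bounded set $X$, in the spirit of \cite{DZ,GIOW}. For $2\le q\le3$ define
$$\Lambda_q(\tau)=\int(M_\tau f_\tau)^q\,(1_X*\omega_\tau)^{1-q/s}.$$
The two factors can be bounded as follows, for $h$ supported in $\tau$:
\begin{gather}
M_\tau h\lesssim_K\sigma^3(|E\tilde h|^2*W)^{1/2}\circ L_\tau,\label{fac1}\\
(1_X*\omega_\tau)(z)^{1-q/s}\lesssim_K\eta_\tau(X)^{1-q/s}\,(1+\dist(L_\tau z,L_\tau X))^{-30}.\label{fac2}
\end{gather}
The first follows from \eqref{lc}, and the second from summing over the unit cubes that meet $L_\tau X$.

\begin{lemma}\label{mono}
For each child $\tau'$ of $\tau$, and with an absolute constant $C$,
$$\int_X|Ef_\tau|^q\le\Lambda_q(\tau),\qquad\int(M_\tau f_{\tau'})^q(1_X*\omega_\tau)^{1-q/s}\le C\Lambda_q(\tau').$$
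\end{lemma}

\begin{proof}
If $\phi$ is a probability density and $F,G\ge0$, H\"older's inequality gives
$$\int F^{q/s}G^{1-q/s}\le\int(F*\phi)^{q/s}(G*\phi)^{1-q/s}.$$
Taking $\phi=\omega_\tau$ proves the first claim. Taking $\phi=\omega_{\tau'}$ proves the second, once we know that $\omega_\tau*\omega_{\tau'}\lesssim\omega_{\tau'}$.

The map $L=L_{\tau'}L_\tau^{-1}$ has norm $O(1/K)$, and we need $\int\omega(z-Ly)\omega(y)\,dy\lesssim\omega(z)$. Where $|Ly|\le\frac12(K^2+|z|)$ we have $\omega(z-Ly)\lesssim\omega(z)$. Elsewhere $\omega(y)\lesssim K^{-400}\omega(z)$, while $\int\omega(z-Ly)\,dy=K^5$.
\end{proof}

The following estimate will handle pairs of points that are close in time. For an interval $I$, write $X_I=X\cap(\R^3\times I)$.

\begin{proposition}\label{near}
Let $X$ be a finite union of unit lattice cubes, let $\rho\ge1$ be dyadic, and let $I$ run over the dyadic intervals of length $\rho^2$. If $\sum_I\int_\theta|f^I|^2\le|\theta|$ for all $\theta\in\D_{1/\rho}$, then
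$$\sum_I\int_{X_I}|Ef^I|^2\lessapprox\rho^2\,(\rho^{-4-d}|X|)^{\frac2{2d+3}}.$$
\end{proposition}

\begin{proof}
Splitting $X$ into $O(\log2\rho)$ parts, we may assume that it has density $\sim\nu$ in each lattice $\rho$-cube that it meets. Let $Y$ be the union of these cubes. Then $|X|\sim\nu|Y|$ and $\eta_\theta(X)\lesssim\nu\,\eta_\theta(Y)$. We claim that for all $f$ and $I$,
\begin{align}
\int_{X_I}|Ef|^2&\lessapprox\rho^2\sum_\theta\eta_\theta(X)^{2/5}\|f_\theta\|_2^2,\label{ciw}\\
\int_{Y_I}|Ef|^2&\lesssim\rho^2\sum_\theta\eta_\theta(Y)\|f_\theta\|_2^2.\label{l2}
\end{align}
The first inequality is essentially due to Carbery, Iliopoulou and Wang \cite{CIW}. Playing the two against each other is an idea from \cite{WW}.

To prove \eqref{ciw}, form $\Lambda_2$ with the set $X_I$. If $K$ is large in terms of $\epsilon$, then \eqref{dec} and Lemma \ref{mono} give $\Lambda_2(\tau)\le K^{2\epsilon}\sum_{\tau'}\Lambda_2(\tau')$. We start from the $O_K(1)$ cubes of side $K^j/\rho\in(1/K,1]$ and iterate $j$ times, obtaining
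$$\int_{X_I}|Ef|^2\lesssim_K\rho^{2\epsilon}\sum_\theta\Lambda_2(\theta).$$
The set $L_\theta X_I$ lies in a slab of height $1$. So \eqref{fac1}, \eqref{fac2} and Plancherel's theorem in $x$ give $\Lambda_2(\theta)\lesssim_K\rho^2\eta_\theta(X)^{2/5}\|f_\theta\|_2^2$.

For \eqref{l2}, orthogonality on each $\rho$-cube bounds the left side by a constant times $\sum_\theta\sup_w\int_{Y_I+w}|Ef_\theta|^2$. Rescale each term by $L_\theta$, and use \eqref{lc} and Plancherel's theorem as before.

Now let $\lambda=\avg_\theta\eta_\theta(Y)$. Summing \eqref{ciw} and \eqref{l2} over $I$ bounds the sum in the proposition by $\lessapprox\rho^2m$, where $m=\min((\nu\lambda)^{2/5},\lambda)$. Finally, Lemma \ref{kak} for $Y$ gives
$$m^{d+3/2}=m^{5/2}m^{d-1}\le\nu\lambda^d\lessapprox\rho^{-4-d}|X|.\qedhere$$
\end{proof}

\section{Lipschitz graphs}\label{s3}

This section uses neither \eqref{K} nor decoupling. Given a subspace $\Pi\subset\R^4$, write $z=(z',z'')\in\Pi\times\Pi^\perp$. A set is a \emph{$\kappa$-graph over $\Pi$} if $|z''-w''|\le\kappa|z'-w'|$ for any two of its points. We begin with a version of Plancherel's theorem for such sets. Inductions of this type are familiar from fractal uncertainty principles \cite{DJ}.

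\begin{lemma}\label{sieve}
For all $\epsilon,C_0>0$ there is $\kappa>0$ with the following property. Let $k=\dim\Pi$ and $\rho\ge1$. Let $Y$ be a $\kappa$-graph over $\Pi$ whose projection is $1$-separated and lies in a cube of side $\rho$. Let $\Xi$ be a $C_0$-graph over $\Pi$ whose projection is $\rho^{-1}$-separated and lies in a unit cube. Then the matrix $(e(y\cdot\zeta))_{y\in Y,\zeta\in\Xi}$ has squared $\ell^2$ operator norm $\lesssim\rho^{k+\epsilon}$.
\end{lemma}

\begin{proof}
Take $1/\kappa$ to be an integer, and let $\mathcal N(\rho)$ be the largest possible squared norm. Clearly $\mathcal N(\rho)\lesssim_\kappa1$ for $\rho\le1/\kappa$. We show that for larger $\rho$,
$$\mathcal N(\rho)\le C\kappa^{-k}\mathcal N(\kappa\rho),$$
with $C$ independent of $\kappa$. The lemma follows by iteration when $\kappa^{-\epsilon}\ge C$.

Let $F(y)=\sum_\zeta c_\zeta e(y\cdot\zeta)$. Write $F=\sum_\beta F_\beta$ according to the cube $\beta$ of side $\kappa$ that contains $\zeta'$. Split $Y$ into the sets $Y_Q$ lying over the lattice cubes $Q$ of side $1/\kappa$, and pick $y_Q$ in each nonempty $Y_Q$. For $w\in Y_Q-y_Q$ we have $|\kappa w'|,|w''|\le2$.

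Fix a Schwartz function $\phi$ with compact Fourier support and $|\phi|\ge1$ on $B(0,3)$, and let $\Phi(w)=\phi(\kappa w',w'')$. The function $F(y_Q+\cdot)\Phi$ has frequencies in a ball of radius $O(1)$. Its pieces $F_\beta(y_Q+\cdot)\Phi$ have boundedly overlapping Fourier supports. Hence
$$\sum_{y\in Y_Q}|F(y)|^2\lesssim\int|F(y_Q+w)\Phi(w)|^2dw\lesssim\sum_\beta\int|F_\beta(y_Q+w)|^2|\Phi(w)|^2dw.$$
The points $\kappa y_Q$ fall into $2^k$ sets with $1$-separated projections. Each of these sets, paired with the frequencies of $F_\beta$ divided by $\kappa$, satisfies the hypotheses at scale $\kappa\rho$. So for each $w$,
$$\sum_Q|F_\beta(y_Q+w)|^2\le2^k\mathcal N(\kappa\rho)\sum_{\zeta'\in\beta}|c_\zeta|^2.$$
Since $\int|\Phi|^2\sim\kappa^{-k}$, the recursion follows.
\end{proof}

By splitting $Y$ and $\Xi$, we may change the separations and side lengths in Lemma \ref{sieve} by constant factors. For a finitely supported function $g$ on $\R^4$, let
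$$Sg(\xi)=\sum_zg(z)e(z\cdot\Sigma(\xi)),\qquad\text{so that}\quad\sum_zg(z)Ef(z)=\int f\,Sg.$$

\begin{lemma}\label{disp}
For each $\epsilon>0$ there is $\kappa>0$ such that the following hold whenever $g$ and $h$ have $1$-separated supports in $B_R$.

\textup{(a)} If the support of $g$ is a $\kappa$-graph over $\{t=0\}$, then
$$\int_{[-2,2]^3}|Sg|^2\lesssim R^\epsilon\|g\|_2^2.$$

\textup{(b)} Let both supports be $\kappa$-graphs over a two-dimensional subspace $\Pi\subset\{t=0\}$. Suppose that the time coordinates of any point of one and any point of the other differ by $\sim T$, where $T\ge1$. If $\psi$ is supported in $[-2,2]^3$ and $|\nabla^j\psi|\lesssim_jT^{j/2}$ for all $j\ge0$, then
$$\Big|\int\psi\,Sg\,\overline{Sh}\Big|\lesssim R^\epsilon T^{-1/2}\|g\|_2\|h\|_2.$$
\end{lemma}

\begin{proof}
(a) Apply Lemma \ref{sieve} with $k=3$ and $\rho=R$ to the points $\Sigma(\xi)$ with $\xi\in(u+R^{-1}\Z^3)\cap[-2,2]^3$. Then integrate over $u\in[0,R^{-1}]^3$.

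(b) It suffices to get a loss $R^{O(\epsilon)}$, for small $\epsilon$. Let $\rho=T^{1/2}$. Cut the supports of $g$ and $h$ into pieces $X$ and $Y$ respectively, lying over the lattice $\rho$-squares of $\Pi$. Each piece has diameter $O(\rho)$. Pick points $(x_X,t_X)\in X$ and $(x_Y,t_Y)\in Y$. Splitting $g$ and $h$ into four parts each, we may assume that the projections $x_X'$ are $\rho$-separated, and likewise the $x'_Y$. Put
$$\xi_{XY}=-\frac{x_X-x_Y}{2(t_X-t_Y)}.$$

For $z\in X$ and $w\in Y$, the phase $(z-w)\cdot\Sigma(\xi)$ has gradient $2(t_X-t_Y)(\xi-\xi_{XY})+O(\rho)$ and Hessian $O(\rho^2)$. Insert a smooth cutoff to $|\xi-\xi_{XY}|\le CT^\epsilon/\rho$ in the kernel $\int\psi(\xi)e((z-w)\cdot\Sigma(\xi))\,d\xi$. On the rest of the support of $\psi$ the gradient is $\gtrsim\rho|z-w|^\epsilon$. So integration by parts shows that the kernel changes by $O(|z-w|^{-10})$, which is acceptable by Schur's test. With $g_X=g1_X$ and $h_Y=h1_Y$, what remains is at most
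\begin{equation}\label{pairs}
\int_{|u|\lesssim T^\epsilon/\rho}\ \sum_{X,Y:\,|\xi_{XY}|\lesssim1}|Sg_X(\xi_{XY}+u)|\,|Sh_Y(\xi_{XY}+u)|\,du.
\end{equation}

If $(X,Y)$ and $(X,Z)$ both occur in this sum, then
\begin{align*}
2(t_X-t_Y)(\xi_{XY}-\xi_{XZ})&=x_Y-x_Z+2(t_Y-t_Z)\xi_{XZ}\\
&=x_Y'-x_Z'+O(\kappa|x'_Y-x'_Z|).
\end{align*}
So for fixed $X$ and $u$, and small $\kappa$, the points $\Sigma(\xi_{XY}+u)$ form a bounded $O(1)$-graph over $\Pi$ with $\gtrsim\rho^{-1}$-separated projection. Lemma \ref{sieve} with $k=2$ gives
$$\sum_Y|Sg_X(\xi_{XY}+u)|^2\lesssim\rho^{2+\epsilon}\|g_X\|_2^2.$$
The same holds with the roles of $X$ and $Y$ exchanged. By Cauchy--Schwarz, \eqref{pairs} is $\lesssim(T^\epsilon/\rho)^3\rho^{2+\epsilon}\|g\|_2\|h\|_2$.
\end{proof}

Next we show that every finite set has a large subset lying on few graphs of both kinds. Covering finite sets by Lipschitz graphs is a theme of \cite{ACP}, and applying the Loomis--Whitney inequality at every scale is the method of \cite{G0}. In the statement, $\Delta\in\R^4$ is the difference of two points, and $\Delta'$ is the pair of its coordinates other than $\Delta_i$ and $\Delta_4$.

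\begin{lemma}\label{cover}
For all $\epsilon,\kappa\in(0,1)$ there is $H$ with the following property. If $U\subset B_R$ is a $1$-separated set of $N$ points, then there are $V\subset U$, $i\in\{1,2,3\}$ and $a,b\ge1$ such that
$$\#V\gtrsim R^{-\epsilon}N,\qquad a^3b\lesssim R^\epsilon N,$$
and $V$ can be partitioned

\textup{(i)} into at most $a$ sets, in each of which $|\Delta_i|\le H(|\Delta'|+|\Delta_4|)$;

\textup{(ii)} into at most $ab$ sets, in each of which $|\Delta_i|\le H|\Delta'|$ and $|\Delta_4|\le\kappa|\Delta'|$.
\end{lemma}

\begin{proof}
Fix an integer $m\ge1+1/\kappa$, and then an integer $H$ with $m^4(1+\log H)^4\le H^{\epsilon/2}$. We may assume that $U\subset[0,H^J)^4$ with $H^J\le4HR$, and that no unit lattice cube contains two points of $U$. Let $\mu$ be counting measure on $U$.

For $u\in U$, let $Q_j$ be the $H$-adic cube of side $H^j$ containing $u$. View $Q_{j+1}$ as an array of $H^4$ such cubes. The \emph{layer} $G_j$ consists of the cubes of this array that have the same fourth coordinate as $Q_j$. For $i=1,2,3$, let $P^i_j\subset G_j$ be the \emph{row} through $Q_j$ in the $i$th direction. With products over $0\le j<J$, define
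$$A_i(u)=\prod_j\frac{\mu(P_j^i)}{\mu(Q_j)},\qquad B(u)=\prod_j\frac{\mu(Q_{j+1})}{\mu(G_j)}.$$
Since $N=\prod_j\mu(Q_{j+1})/\mu(Q_j)$, we have
$$A_1A_2A_3B=N\prod_jZ_j^2,\qquad Z_j=\frac{\big(\mu(P_j^1)\mu(P_j^2)\mu(P_j^3)\big)^{1/2}}{\mu(Q_j)\,\mu(G_j)^{1/2}}.$$
The Loomis--Whitney inequality in $\Z^3$ says that the numerator of $Z_j$, summed over the cubes of a layer $G$, is at most $\mu(G)^{3/2}$. Thus $Z_j$ has $\mu$-average at most $1$ on each layer, and hence on each cube of side $H^{j+1}$. It is constant on each cube of side $H^j$. Averaging out $Z_0$, then $Z_1$, and so on, we find that $\prod_jZ_j$ has average at most $1$.

So $A_1A_2A_3B\le4N$ on at least half of $U$. Pigeonhole the index $i$ of the smallest $A_i$, its dyadic size, and the residues modulo $m$ of the $4J$ base $H$ digits of $Q_0$. This gives a set $V$ with $\#V\gtrsim m^{-4J}N/\log2N$ on which $A_i\le a_0$ and $B\le b_0$, where $a_0^3b_0=32N$.

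Rank the cubes in each row in the $i$th direction by decreasing mass, and do the same for the layers in each array. Let $\alpha_j(u)$ be the rank of $Q_j$ in $P_j^i$, and $\beta_j(u)$ that of $G_j$ in $Q_{j+1}$. Then
$$\alpha_j\le\frac{\mu(P^i_j)}{\mu(Q_j)},\qquad\beta_j\le\frac{\mu(Q_{j+1})}{\mu(G_j)},$$
so $\prod_j\alpha_j\le a_0$ and $\prod_j\beta_j\le b_0$ on $V$. The sum of $\prod_j\alpha_j^{-1}$ over $\{1,\dots,H\}^J$ is at most $(1+\log H)^J$. Therefore at most $a=a_0(1+\log H)^J$ sequences $\alpha$ occur on $V$, and likewise at most $b=b_0(1+\log H)^J$ sequences $\beta$. We partition $V$ by $\alpha$ for (i), and by $(\alpha,\beta)$ for (ii).

Take two points of $V$ with the same $\alpha$, and let $Q_{j+1}$ be the smallest cube containing both. Then $|\Delta_i|\le H^{j+1}$. Their cubes of side $H^j$ are distinct and of equal rank, so they lie in different rows. The $j$th digits of some coordinate $l\ne i$ therefore differ, necessarily by at least $m$. Hence $|\Delta_l|\ge H^j/\kappa$, which gives (i). If the points also have the same $\beta$, they lie in the same layer. Then $l\ne4$ and $|\Delta_4|\le H^j$, which gives (ii).
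\end{proof}

\section{A trilinear estimate below $\frac{14}5$}\label{s4}

Call three dyadic cubes in $[0,1]^3$ \emph{transverse} if no line meets all three closures. From now on
$$q=\frac{16d-6}{6d-3}=\frac{14}5-\frac{4(d-3)}{15(2d-1)},\qquad\text{so that}\quad1-\frac2q=\frac{2d}{8d-3}.$$

\begin{theorem}\label{tri}
Let $\tau_1,\tau_2,\tau_3$ be transverse and let $|f|\le1$. Then, with constants depending on the cubes,
$$\big\|\min_i\,(|Ef_{\tau_i}|^2*W)^{1/2}\big\|_{L^q(B_R)}\lessapprox1.$$
\end{theorem}

\begin{proof}
Fix $\epsilon>0$, and let $\kappa$ be given by Lemma \ref{disp}.

\medskip
\noindent\emph{Step 1: a linear estimate.} Let $V\subset B_R$ be $1$-separated. Suppose that $V$ is a union of at most $a$ $\kappa$-graphs over $\{t=0\}$, and also of at most $ab$ $\kappa$-graphs over a plane $\Pi\subset\{t=0\}$. Suppose that $\#V$ and $a^3b$ are at most $N$, where $1\le N\lesssim R^5$. We claim that
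\begin{equation}\label{lin}
\sum_{z\in V}|Ef(z)|^2\lesssim R^\epsilon N^{1-2/q}\qquad\text{whenever }|f|\le1_{[0,1]^3}.
\end{equation}
By duality, it suffices to give the same bound for $(\int_{[0,1]^3}|Sg|)^2$ when $g$ is a unit vector in $\ell^2(V)$.

Let $\rho\sim N^{\frac{2d-3}{8d-3}}$ be dyadic and at least $1$. For each $\theta\in\D_{1/\rho}$ in $[0,1]^3$, let $1_\theta\le\psi_\theta\le1_{3\theta}$ be a smooth bump adapted to $\theta$. Write $g=\sum_Ig_I$, where $g_I=g1_{V_I}$ and $I$ runs over the dyadic intervals of length $\rho^2$. Expanding the square gives
$$\int\psi_\theta|Sg|^2\le3\sum_I\int_{3\theta}|Sg_I|^2+e_\theta,\qquad e_\theta=\sum_{\dist(I,J)>0}\int\psi_\theta\,Sg_I\,\overline{Sg_J}\in\R.$$
So by Cauchy--Schwarz,
\begin{equation}\label{split}
\int_{[0,1]^3}|Sg|\lesssim\sum_{\theta\in\D_{1/\rho}}|\theta|^{1/2}\Big(\sum_I\int_\theta|Sg_I|^2\Big)^{1/2}+\Big(\sum_\theta|e_\theta|\Big)^{1/2}.
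\end{equation}

The first term equals $\sum_I\int f^ISg_I$ for some functions with $\sum_I\int_\theta|f^I|^2\le|\theta|$ for all $\theta$. Its square is thus at most $\sum_I\sum_{z\in V_I}|Ef^I(z)|^2$. Let $X$ be the union of the unit lattice cubes that meet $V$. By \eqref{lc} and Proposition \ref{near}, this sum is
\begin{equation}\label{close}
\lesssim\int W(w)\sum_I\int_{X_I}|Ef^I(z+w)|^2dz\,dw\lessapprox\rho^2(\rho^{-4-d}N)^{\frac2{2d+3}}.
\end{equation}

For the second term let $\psi=\sum_\theta\operatorname{sgn}(e_\theta)\psi_\theta$. Regroup the pairs of intervals in Whitney's manner. They become pairs $(I,J)$ of dyadic intervals of equal length $T\ge\rho^2$ at distance $\sim T$, and each interval has $O(1)$ partners. Split $g_I$ and $g_J$ among the graphs. The two parts of Lemma \ref{disp} and Cauchy--Schwarz give
$$\Big|\int\psi\,Sg_I\,\overline{Sg_J}\Big|\lesssim R^\epsilon\min(a,\,abT^{-1/2})\,\|g_I\|_2\|g_J\|_2.$$
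The minimum is at most $(a^3bT^{-1/2})^{1/3}\le N^{1/3}T^{-1/6}$. Summing over the pairs and over $T$, we obtain
\begin{equation}\label{far}
\sum_\theta|e_\theta|\lesssim R^\epsilon(N/\rho)^{1/3}.
\end{equation}
With our choice of $\rho$, both \eqref{close} and \eqref{far} are $\lesssim R^\epsilon N^{\frac{2d}{8d-3}}$. This proves \eqref{lin}.

\medskip
\noindent\emph{Step 2: level sets.} Let $c>0$ be small in terms of the three cubes, and let $H$ be given by Lemma \ref{cover} for $\epsilon$ and $c\kappa$. By the triangle inequality, we may replace each $\tau_i$ by a subcube of a fixed dyadic side $\sigma\le c\kappa/H$.

Write $\xi_i=\xi_{\tau_i}$. Let $\Pi\subset\R^3$ be the plane spanned by the differences $\xi_i-\xi_l$, and let $\mathbf n$ be its unit normal. The vectors $v_l=(-2\xi_l,1)$, $l\le3$, and $v_4=(\mathbf n,0)$ form a basis of $\R^4$, with bounds depending only on the original cubes. We have
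\begin{equation}\label{coord}
L_{\tau_i}\Big(\sum_{l=1}^4u_lv_l\Big)=\Big(2\sigma\sum_{l\ne i,4}u_l(\xi_i-\xi_l)+\sigma u_4\mathbf n,\ \sigma^2(u_1+u_2+u_3)\Big).
\end{equation}

Let $X$ be the set of $z\in B_R$ with $(|Ef_{\tau_i}|^2*W)(z)>\lambda^2$ for all three $i$. Choose $U\subset X$ with $N=\#U\gtrsim_\sigma|X|$, so that $U$ is $1$-separated in the coordinates $u$ and each $L_{\tau_i}U$ is $1$-separated. Apply Lemma \ref{cover} in the coordinates $u$ to get $V$, $i$, $a$ and $b$.

By \eqref{coord}, $L_{\tau_i}$ maps the sets in (i) to $O(\sigma H)$-graphs over $\{t=0\}$. It maps those in (ii) to $O(\sigma H+c\kappa)$-graphs over $\Pi$. For small $c$ these are $\kappa$-graphs. So \eqref{lin} applies to $L_{\tau_i}V$, with $CR^\epsilon N$ in place of $N$. It gives
$$\sum_{z\in V}|Ef_{\tau_i}(z-w)|^2\lesssim R^{2\epsilon}N^{1-2/q}\qquad\text{for every }w.$$
Integrating against $W(w)$, we get $\lambda^2N\lesssim R^{3\epsilon}N^{1-2/q}$, and so $|X|\lesssim R^{O(\epsilon)}\lambda^{-q}$. It remains to sum over dyadic $R^{-2}\le\lambda\lesssim1$, since smaller values contribute $O(1)$.
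\end{proof}

\section{The proof of Theorem \ref{main}}\label{s5}

We use the broad--narrow argument of \cite{BG}, with decoupling for the narrow part as in \cite{G2}. Running it on $\Lambda_q$ lets us apply \eqref{K} directly to a level set of $Ef$. Let $|f|\le1$, and put
$$\gamma=\frac{7-\frac52q}{4+d}=\frac{2(d-3)}{(6d-3)(4+d)}.$$
We will show that for every measurable $X\subset B_R$,
\begin{equation}\label{goal}
\int_X|Ef|^q\lessapprox|X|^\gamma.
\end{equation}
For $X=\{z\in B_R:|Ef(z)|>\lambda\}$ this says that $|X|\lessapprox\lambda^{-p}$, where
$$p=\frac q{1-\gamma}=\frac{(16d-6)(d+4)}{6d^2+19d-6}.$$
This is the exponent in Theorem \ref{main}, which then follows by summing over dyadic $\lambda$ as above.

There is an absolute constant $C_1$ such that any $C_1K$ cubes of $\D_{1/K}$ in $[0,1]^3$ include a transverse triple. Indeed, take two of them whose centers are farthest apart. A third one that is not transverse to these two lies within $O(1/K)$ of the line through their centers, and only $O(K)$ cubes do so.

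Fix $\tau\in\D_\sigma$, and call three of its children transverse if they are so after rescaling. At each point, apply H\"older's inequality to the $C_1K$ largest terms in \eqref{dec}. Each remaining term is at most the smallest term of some transverse triple. Hence
$$(M_\tau f_\tau)^q\le C_\epsilon K^{\frac q2-1+\epsilon}\sum_{\tau'}(M_\tau f_{\tau'})^q+C_K\sum_{\tau_1,\tau_2,\tau_3}\min_i(M_\tau f_{\tau_i})^q,$$
where the last sum is over transverse triples of children.

Integrate this against $(1_X*\omega_\tau)^{1-q/s}$. For the first sum we use Lemma \ref{mono}. For the second we use \eqref{fac1}, \eqref{fac2} and Theorem \ref{tri}. Here $L_\tau X$ lies in a ball of radius $O(R)$, so the decay in \eqref{fac2} lets us sum over a cover of $\R^4$ by balls of radius $R$. If $K$ is large in terms of $\epsilon$, the result is
\begin{equation}\label{rec}
\Lambda_q(\tau)\le K^{\frac q2-1+2\epsilon}\sum_{\tau'}\Lambda_q(\tau')+C_{K,\epsilon}R^\epsilon\sigma^{3q-5}\eta_\tau(X)^{1-q/s}.
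\end{equation}

If $\sigma\le1/R$, then $L_\tau X$ has diameter $O(1)$. Since $M_\tau f_\tau\le\sigma^3$, \eqref{fac2} then shows that the last term of \eqref{rec} alone bounds $\Lambda_q(\tau)$. We iterate \eqref{rec} from $\sigma=1$ until this happens. With $\sigma$ running over the powers of $1/K$ between $1/(KR)$ and $1$, we get
$$\int_X|Ef|^q\lesssim\sum_{\tau\in\D_1}\Lambda_q(\tau)\lesssim R^{3\epsilon}\sum_\sigma\sigma^{\frac52q-7}\avg_{\tau\in\D_\sigma}\eta_\tau(X)^{1-q/s}.$$
Finally, $0<d\gamma\le\frac1{21}<1-\frac qs$ and $\eta_\tau\le1$. So Jensen's inequality and Lemma \ref{kak} give
$$\avg_{\tau\in\D_\sigma}\eta_\tau(X)^{1-q/s}\le\Big(\avg_{\tau\in\D_\sigma}\eta_\tau(X)\Big)^{d\gamma}\lessapprox(\sigma^{4+d}|X|)^\gamma=\sigma^{7-\frac52q}|X|^\gamma.$$
The powers of $\sigma$ cancel, and there are $O(\log2R)$ scales. This proves \eqref{goal}, and with it the theorem.\qed

\end{document}
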